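\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\Lsa{\mathcal L^{sa}(\mathcal H)}
\newcommand\Lp{\mathcal L^{+}(\mathcal H)}
\newcommand\Lpp{\mathcal L^{++}(\mathcal H)}
\newcommand\St{\mathcal S(\mathcal H)}
\newcommand\Mt{\mathcal M(\mathcal H)}
\newcommand\Pone{\mathcal P_1(\mathcal H)}
\newcommand\tr{\operatorname{Tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ler}[1]{\left( #1 \right)}

\begin{document}

\title[Preservers of the quantum $\chi_\alpha^2$-divergence]{A short proof of the structure theorem for maps preserving the quantum $\chi_\alpha^2$-divergence}
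\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong showed that, in finite dimensions, unitary and antiunitary conjugations are the only bijections of the positive definite cone which preserve the quantum $\chi_\alpha^2$-divergence. We give a short proof of their theorem by differentiating at the identity operator. As a by-product, we show that the conclusion holds for every quantum $\chi^2$-divergence and without bijectivity, also on the positive semidefinite cone and on the state space. This answers the two questions raised in their paper.
\end{abstract}

\maketitle

\section{Introduction}

A single numerical quantity often suffices to determine the symmetries of a quantum system. The model for results of this kind is Wigner's theorem, where the quantity is the transition probability between pure states. This paper concerns the analogous theorem of Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong \cite{CGLMVW}, where the quantity is the $\chi_\alpha^2$-divergence between positive definite operators.

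Throughout, $\cH$ is a complex Hilbert space of finite dimension $d\geq 2$. We write $\Lsa$ for the real linear space of selfadjoint operators on $\cH$, with the inner product $\tr XY$ and the corresponding Hilbert--Schmidt norm $\norm{\cdot}$. It contains the cones $\Lp$ and $\Lpp$ of positive semidefinite and positive definite operators. Their elements of trace one form the sets $\St$ and $\Mt$, respectively, and $\Pone$ is the set of rank-one projections.

We use Wigner's theorem in the following form (see \cite{Geher} for an elementary proof). \emph{If $T$ is a bijection of $\Pone$ such that $\tr T(P)T(R)=\tr PR$ for all $P,R\in\Pone$, then there is a unitary or antiunitary operator $U$ on $\cH$ such that $T(P)=UPU^*$ for all $P\in\Pone$.}

The preservers of many divergences are known. For quantum $f$-divergences they were found by Moln\'ar, Nagy and Szokol \cite{MNS} on $\St$ and by Virosztek \cite{Vir} on $\Lp$. On $\Lpp$, Bregman and Jensen divergences were treated in \cite{MPV}, and R\'enyi type relative entropies and maximal $f$-divergences in \cite{Gaal, GN}. The divergence studied here is due to Temme, Kastoryano, Ruskai, Wolf and Verstraete \cite{TKRWV}.

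\begin{definition}
For $\alpha\in[0,1]$, $A\in\Lp$ and $B\in\Lpp$, the quantum $\chi_\alpha^2$-divergence is
\[
K_\alpha(A\|B)=\tr B^{-\alpha}(A-B)B^{\alpha-1}(A-B).
\]
\end{definition}

For $\alpha\in\{0,1\}$ this is the quadratic relative entropy, whose preservers on $\St$ and $\Mt$ were described by Moln\'ar and Nagy \cite{MN}. For general $\alpha$, the only earlier proof known to us is the one in \cite{CGLMVW}. There a preserver is shown to be a homeomorphism and is extended to the boundary of the cone, and the L\"owner--Heinz theorem is used to show that it preserves the trace. On each level set of the trace, a series of extremal problems identifies rank-one projections, orthogonality, transition probabilities and spectral decompositions. Wigner's theorem provides one operator for each level set, and a further argument matches these operators.

Our starting point is that, whatever $\alpha$ is, the gradient of $B\mapsto K_\alpha(A\|B)$ at $B=I$ equals $I-A^2$. Once a preserver $\phi$ is known to fix $I$, one differentiation therefore expresses $\phi(A)^2$ linearly in terms of $A^2$, on the whole cone at once. No extension to the boundary, operator monotonicity, spectral induction or matching of level sets is needed. Beyond linear algebra and calculus the proof uses only Wigner's theorem, and applies it to a map already known to be linear.

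Some ingredients are borrowed. As in \cite{CGLMVW, Vir}, we begin by proving that the trace is preserved, although by a different argument. The removal of an additive constant at the end of that step, and the use of rank-one eigenprojections to read off eigenvalues, both occur in \cite{CGLMVW}. Studying an isometry through its derivative at a point is a classical idea from Riemannian geometry, cf.\ \cite{MS}.

\section{The main results}

Our main purpose is to give a short proof of the following theorem, which is the main result of \cite{CGLMVW}.

\begin{theorem}\label{main}
Let $\alpha\in[0,1]$. If a bijection $\phi:\Lpp\to\Lpp$ satisfies
\[
K_\alpha(\phi(A)\|\phi(B))=K_\alpha(A\|B)\qquad\ler{A,B\in\Lpp},
\]
then, for some unitary or antiunitary operator $U$ on $\cH$,
\[
\phi(A)=UAU^*\qquad\ler{A\in\Lpp}.
\]
\end{theorem}

The same argument gives more. Let $k:(0,\infty)\to(0,\infty)$ be a differentiable function with $k(1)=1$ and $k(1/w)=wk(w)$, and put $c(x,y)=k(x/y)/y$. If $B\in\Lpp$ has eigenvalues $\lambda_i$ and a corresponding orthonormal eigenbasis $(e_i)$, set
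\[
K^k(A\|B)=\sum_{i,j}c(\lambda_i,\lambda_j)\left|\inner{(A-B)e_j}{e_i}\right|^2\qquad\ler{A\in\Lp}.
\]
The sum does not depend on the choice of the eigenbasis. For singular $B\in\Lp$, the same formula is used on the range $\supp B$ of $B$ if $\supp A\subseteq\supp B$, and $K^k(A\|B)=\infty$ otherwise. The general quantum $\chi^2$-divergences of \cite{TKRWV} are those $K^k$ for which $-k$ is operator monotone, and $k(w)=(w^{-\alpha}+w^{\alpha-1})/2$ gives $K_\alpha$.

In \cite[Section 4]{CGLMVW} it is asked whether bijectivity can be dropped, and what the preservers of the general $\chi^2$-divergences are. The next statement answers both questions. It plays no role in the proof of Theorem \ref{main}.

\begin{proposition}\label{general}
Let $k$ be as above and let $\cD$ be one of the sets $\Lpp$, $\Lp$, $\St$. If a map $\phi:\cD\to\cD$, not assumed to be bijective, satisfies
\[
K^k(\phi(A)\|\phi(B))=K^k(A\|B)\qquad\ler{A,B\in\cD},
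\]
then there is a unitary or antiunitary operator $U$ on $\cH$ such that $\phi(A)=UAU^*$ for all $A\in\cD$.
\end{proposition}

\section{Proofs}

Write $K=K_\alpha$. For $B\in\Lpp$, consider the real quadratic form $Q_B(X)=\tr B^{-\alpha}XB^{\alpha-1}X$ on $\Lsa$. For each fixed $A\in\Lp$ we have
\begin{align}
K(A\|B)&=Q_B(A)-2\tr A+\tr B, \label{expand}\\
Q_B(A)&=\tr B^{-1}A^2 \quad\text{if } AB=BA, \label{commute}\\
Q_{I+Y}(A)&=\tr A^2-\tr YA^2+o(\norm{Y})\quad\text{as } Y\to0 \text{ in }\Lsa. \label{taylor}
\end{align}
The first two formulas are immediate. For the third, insert $(I+Y)^p=I+pY+O(\norm{Y}^2)$ with $p=-\alpha$ and $p=\alpha-1$, and note that these exponents add up to $-1$.

\subsection{Proof of Theorem \ref{main} --- part one}\label{one}

Let $\phi$ be as in the theorem. We first show that it preserves the trace and fixes the identity.

\begin{claim}\label{trace}
We have $\tr\phi(A)=\tr A$ for all $A\in\Lpp$.
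\end{claim}

\begin{proof}
Put $C=\phi^{-1}(I)$ and $D=\phi^{-1}(2I)$. For all $A\in\Lpp$,
\begin{equation}\label{spheres}
\norm{\phi(A)-I}^2=K(A\|C),\qquad \norm{\phi(A)-2I}^2=2K(A\|D).
\end{equation}
The difference of the two left-hand sides is $2\tr\phi(A)-3d$. Replacing $A$ by $tA$ and using \eqref{expand}, we obtain
\[
\tr\phi(tA)=t^2\ler{\tfrac12Q_C(A)-Q_D(A)}+t\tr A+\delta\qquad(t>0),
\]
where $\delta$ depends on neither $A$ nor $t$. The first equality in \eqref{spheres} shows that $\norm{\phi(tA)}=O(t)$ as $t\to\infty$, so the coefficient of $t^2$ vanishes. Thus $\tr\phi(A)=\tr A+\delta$ for all $A$. Since $\phi$ is onto, both traces have infimum $0$ on $\Lpp$, and hence $\delta=0$.
\end{proof}

By Claim \ref{trace} and \eqref{expand}, the preserver property becomes
\begin{equation}\label{Qinv}
Q_{\phi(B)}(\phi(A))=Q_B(A)\qquad\ler{A,B\in\Lpp}.
\end{equation}

\begin{claim}\label{unit}
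We have $\phi(I)=I$.
\end{claim}

\begin{proof}
With $C=\phi^{-1}(I)$ as before, \eqref{Qinv} and Claim \ref{trace} give
\[
Q_C(A)=\tr\ler{\phi(A)^2}\leq\ler{\tr\phi(A)}^2=\ler{\tr A}^2\qquad\ler{A\in\Lpp}.
\]
Let $\lambda$ be an eigenvalue of $C$, and let $A$ tend to the rank-one projection onto a corresponding eigenvector. By \eqref{commute} we get $1/\lambda\leq1$. So the $d$ eigenvalues of $C$ are all at least $1$, while their sum is $\tr C=\tr\phi(C)=d$. Therefore $C=I$.
\end{proof}

\subsection{Proof of Theorem \ref{main} --- part two}\label{two}

We now differentiate \eqref{Qinv} at $B=I$. No regularity of $\phi$ has to be known in advance.

\begin{claim}\label{linear}
There is a linear isometry $T$ of $\Lsa$ onto itself such that
\begin{equation}\label{key}
\tr T(X)\phi(A)^2=\tr XA^2\qquad\ler{X\in\Lsa,\ A\in\Lpp}.
\end{equation}
\end{claim}

\begin{proof}
For $X\in\Lsa$ and small $t>0$, define $X_t$ by $\phi(I+tX)=I+tX_t$. As $C=I$, the first equality in \eqref{spheres} gives $\norm{X_t}=\norm{X}$. Hence we may take $B=I+tX$ in \eqref{Qinv} and expand both sides by \eqref{taylor}:
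\[
\tr\phi(A)^2-t\tr X_t\phi(A)^2=\tr A^2-t\tr XA^2+o(t).
\]
The constant terms agree, by \eqref{Qinv} with $B=I$. Therefore
\[
\lim_{t\downarrow0}\tr X_t\phi(A)^2=\tr XA^2\qquad\ler{A\in\Lpp}.
\]
The operators $\phi(A)^2$ fill $\Lpp$, so they include a basis of $\Lsa$. It follows that $T(X)=\lim_{t\downarrow0}X_t$ exists, satisfies \eqref{key}, and depends linearly on $X$. Finally, $\norm{T(X)}=\norm{X}$, and $T$ is onto because the dimension is finite.
\end{proof}

Taking $A=I$ in \eqref{key} shows that $T$ preserves the trace. Since both $A^2$ and $\phi(A)^2$ run through all of $\Lpp$, the same identity shows that $T(X)\geq0$ if and only if $X\geq0$. Thus $T$ maps
\[
\Pone=\{X\in\Lp:\ \tr X=\norm{X}=1\}
\]
onto itself. Being a linear isometry, it preserves the inner product $\tr PR$. By Wigner's theorem, $T(P)=UPU^*$ on $\Pone$ for some unitary or antiunitary $U$. Now \eqref{key} reads
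\[
\tr P\,U^*\phi(A)^2U=\tr PA^2\qquad\ler{P\in\Pone,\ A\in\Lpp};
\]
this also holds for antiunitary $U$, as the traces are real. Hence $\phi(A)^2=UA^2U^*$, and taking positive square roots gives $\phi(A)=UAU^*$. Theorem \ref{main} is proved. \qed

\subsection{Proof of Proposition \ref{general}}

From now on $K=K^k$ and
\[
Q_B(X)=\sum_{i,j}c(\lambda_i,\lambda_j)|x_{ij}|^2,\qquad x_{ij}=\inner{Xe_j}{e_i},
\]
where $\lambda_i$ and $e_i$ are the eigenvalues and eigenvectors of $B\in\Lpp$. This is a positive definite quadratic form on $\Lsa$, and $K(A\|B)=Q_B(A-B)$.

Formulas \eqref{expand} and \eqref{commute} remain true because $c(x,x)=1/x$. As $c$ is also symmetric and differentiable, both of its partial derivatives at $(1,1)$ equal $-1/2$. So, in an eigenbasis of $Y$ with eigenvalues $y_i$,
\[
Q_{I+Y}(A)=\sum_{i,j}\ler{1-\frac{y_i+y_j}{2}+o(\norm{Y})}|a_{ij}|^2,
\]
which is \eqref{taylor}. Subsections \ref{one} and \ref{two} use nothing about the quadratic forms $Q_B$ except \eqref{expand}--\eqref{taylor}. They therefore prove the proposition for bijections of $\Lpp$.

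The next claim completes the case $\cD=\Lpp$. It relies on Brouwer's invariance of domain theorem: a continuous injection from an open subset of $\mathbb R^n$ into $\mathbb R^n$ has open range. This is a known tool in preserver problems; see, e.g., \cite{Tom}.

\begin{claim}
Every map $\phi:\Lpp\to\Lpp$ which preserves $K$ is bijective.
\end{claim}

\begin{proof}
For fixed $B$, the identity $Q_{\phi(B)}(\phi(A)-\phi(B))=Q_B(A-B)$ shows that $\norm{\phi(A)-\phi(B)}$ lies between two positive multiples of $\norm{A-B}$. Hence $\phi$ is injective and continuous, and so its range is open.

Suppose that $\phi(A_n)\to Z\in\Lpp$. Since $c$ is bounded on compact subsets of $(0,\infty)^2$, the sequence
\[
K(\phi(I)\|\phi(A_n))=K(I\|A_n)=\tr\ler{A_n+A_n^{-1}}-2d
\]
is bounded. Thus a subsequence of $(A_n)$ converges to some $A\in\Lpp$, and $\phi(A)=Z$. The range is therefore also closed in the connected set $\Lpp$, so $\phi$ is onto.
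\end{proof}

Now let $\cD$ be $\Lp$ or $\St$. Since $K(A\|B)$ is finite exactly when $\supp A\subseteq\supp B$, the map $\phi$ preserves strict inclusion of supports. An element of $\cD$ is invertible exactly when it is the last term of a longest possible sequence in $\cD$ with strictly increasing supports. Hence $\phi$ maps invertible elements to invertible elements.

If $\cD=\Lp$, then $\phi$ restricts to a preserver on $\Lpp$. If $\cD=\St$, then $tA\mapsto t\phi(A)$, where $t>0$ and $A\in\Mt$, is a preserver on $\Lpp$, because
\begin{equation}\label{scale}
K(tA\|sB)=\frac{t^2}{s}\ler{K(A\|B)+1}-2t+s
\end{equation}
for $A\in\St$, $B\in\Mt$ and $s,t>0$. In either case, after composing $\phi$ with a unitary or antiunitary conjugation (which preserves $K$), we may assume that $\phi$ fixes every invertible element of $\cD$.

Let $A\in\cD$. Then $K(\phi(A)\|B)=K(A\|B)$ for all $B\in\Lpp$; when $\cD=\St$, we use \eqref{scale} to pass from $\Mt$ to $\Lpp$. By \eqref{expand} and \eqref{taylor}, the gradients of the two sides at $B=I$ are $I-\phi(A)^2$ and $I-A^2$. Consequently $\phi(A)=A$. \qed

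\section{Conclusion, open problems}

Theorem \ref{main} rests on three features of the divergence: it is quadratic in its first variable, it is classical on commuting pairs, and its gradient in the second variable at $I$ is $I-A^2$. All quantum $\chi^2$-divergences share these features, which explains why they all have the same preservers.

We leave two questions open. The first is whether an analogue of Theorem \ref{main} holds on the positive definite cone of a unital $C^*$-algebra with a faithful trace, where rank-one projections need not be available. The second is to describe the preservers from $\Lpp$ into the positive definite cone of a space of larger dimension. New examples appear there, such as $A\mapsto A\oplus Z$ with a fixed positive definite $Z$, and $A\mapsto A\otimes\rho$ with a fixed invertible density operator $\rho$.

\end{document}
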